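\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\zb}{\bar{z}}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Second-Order Elliptic Integro-Differential Equations:\\
An Elementary Proof of the Nonlocal Jensen--Ishii Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We give a short, self-contained proof of the nonlocal Jensen--Ishii lemma of
Barles and Imbert, for semicontinuous functions with arbitrary growth. It uses
neither Alexandrov's theorem, nor Jensen's lemma, nor the local theorem on sums,
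and it contains no measure theory. Among concave test-functions, we nearly
maximize the absolute value of the Hessian determinant at the contact point.
Hopf's barrier then shows that the mixed derivatives in the doubled variables
can be discarded. We also deduce the associated viscosity inequalities and the
comparison principle for L\'evy--It\^o operators.
\end{quote}

\section*{Introduction}

The subject of this paper is the nonlocal Jensen--Ishii lemma, which is the main
result of Barles and Imbert \cite[Lemma~1]{bi}. It is the standard tool for
comparing sub and supersolutions of second-order partial integro-differential
equations (PIDE). Our purpose is to prove it with nothing more than calculus and
compactness.

The local version of the lemma, or theorem on sums, comes from the work of
Jensen \cite{jensen}, Ishii \cite{ishii} and Crandall and Ishii \cite{ci}; see
\cite{cil}. Near a maximum point of $u(x)-v(y)-\phi(x,y)$, it provides a
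superjet of $u$ and a subjet of $v$ which are linked by a matrix inequality. A
singular integral cannot be evaluated on a jet, so for a PIDE one must also
produce test-functions which touch on a fixed neighborhood and which converge.
Jakobsen and Karlsen \cite{jk} obtained a nonlocal version under a growth
restriction, and \cite{bi} removed this restriction. More recently, Della Corte,
Fuchs, Kraaij and Nendel \cite{dfkn} gave a formulation in terms of
test-functions, based on Jensen's perturbation. Davini and Ishii \cite{di} work
with a variant which they derive from a result of Ishii and Roch.

The proofs in \cite{cil} and \cite{bi} have three ingredients:
\begin{itemize}
\item a sup-convolution, which makes the functions semiconvex;
\item Alexandrov's theorem, by which a semiconvex function is twice
differentiable almost everywhere;
\item Jensen's lemma, by which the maximum points of its small linear
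perturbations fill a set of positive measure.
\end{itemize}
The last two are the deep ones. They have been reorganized and given new proofs:
see Harvey and Lawson \cite{hl} and Payne and Redaelli \cite{pr}, who relate
Jensen's lemma to an earlier estimate of S{\l}odkowski, and Azagra, Cappello and
Haj{\l}asz \cite{ach} for Alexandrov's theorem. These arguments remain
measure-theoretic. For the infinity Laplacian, Armstrong and Smart \cite{as}
avoid them by using the particular structure of that equation. We know of no
earlier proof of the lemma itself, local or nonlocal, which does without almost
everywhere differentiability.

We keep the first ingredient and dispense with the other two. The role of a point
of twice differentiability is to supply a \emph{smallest} superjet. Indeed,
erasing the mixed block of a superjet of $u(x)-v(y)$ gives another superjet with
the same trace, so a smallest superjet has no mixed block. It is enough to find
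superjets which are smallest in the limit, and we get them by maximizing a
determinant. If they were not smallest, a small bump added to the test-function
would increase the determinant. This is Lemma~\ref{lem:det}, whose proof takes
less than a page. Since it works with test-functions touching on a fixed ball,
it directly gives the information needed for nonlocal terms.

Several ideas are borrowed. The convolutions with a slope are those of \cite{bi},
and the way jets are carried through a sup-convolution is the classical one of
\cite[Appendix]{cil}. The bump is a form of the barrier in Hopf's proof of the
strong maximum principle \cite{hopf}. The principle that a nearly extremal
derivative forces differentiability is familiar at first order from Preiss
\cite{preiss} and Lindenstrauss and Preiss \cite{lp}. Our contribution is
Lemma~\ref{lem:det} and its use in place of the theorems of Alexandrov and
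Jensen. The two applications follow the scheme of \cite{bi} and are included to
make the account complete.

\medskip
Section~\ref{sec:visc} fixes the notion of viscosity solution; it is needed only
for the applications. Section~\ref{sec:lem} contains the statement and the whole
proof of the nonlocal Jensen--Ishii lemma (Theorem~\ref{thm:main}), followed by
the viscosity inequalities it implies. Section~\ref{sec:comp} is devoted to the
comparison principle.

\medskip
\noindent\textbf{Notation.}
We write $B(z,r)$ for an open Euclidean ball, $B_r=B(0,r)$ and $B=B_1$. Points of
$\R^{2d}$ are written $z=(x,y)$. Matrices are symmetric and $|X|$ is the operator
norm. Upper and lower semicontinuous are abbreviated to usc and lsc. The relation
$(p,X)\in J^+u(x)$ means that
\[
u(x+h)\le u(x)+p\cdot h+\tfrac12Xh\cdot h+o(|h|^2),
\]
and $J^-v=-J^+(-v)$. Results of \cite{bi} are numbered as in its arXiv version.

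\section{Viscosity solutions of PIDE}\label{sec:visc}

\subsection{Assumptions}

We consider the equation
\begin{equation}\label{model}
F(x,u,Du,D^2u,\I[x,u])=0\quad\text{in }\R^d .
\end{equation}
The function $F$ is continuous and \emph{elliptic}, that is, nonincreasing in
each of its last two arguments. Solutions belong to a class $\mathcal C$ of
locally bounded functions, defined by any growth condition suited to $\I$. For
small $\delta>0$, the nonlocal term is split into a part $\I^{1,\delta}$ which
acts on test-functions in a ball of radius $R_\delta$, and a remainder
$\I^{2,\delta}$. We use the following properties.

\begin{itemize}
\item[(N1)] $\I^{1,\delta}[x,\psi]$ is defined when $\psi$ is $C^2$ near
$\overline{B}(x,R_\delta)$. It is continuous when $x_k\to x$ and $\psi_k\to\psi$
in $C^2$ near this ball. If $\psi_1-\psi_2$ attains its maximum over the ball at
$x$, then $\I^{1,\delta}[x,\psi_1]\le\I^{1,\delta}[x,\psi_2]$.
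\item[(N2)] If $u\in\mathcal C$ is usc and $(x_k,p_k,u(x_k))\to(x,p,u(x))$, then
\[
\limsup_k\I^{2,\delta}[x_k,p_k,u]\le\I^{2,\delta}[x,p,u].
\]
The reverse inequality holds, with $\liminf$, for lsc functions.
\end{itemize}

The continuity properties are part of Assumption (NLT) of \cite{bi}. The
monotonicity in (N1) is used implicitly there to prove that the definitions of
solution are equivalent. We need it only for the same purpose, in
Proposition~\ref{prop:jets}.

\subsection{Test-functions and jets}

\begin{defi}
A usc function $u\in\mathcal C$ is a \emph{subsolution} of \eqref{model} if
\begin{equation}\label{sub}
F\big(x,u(x),D\psi(x),D^2\psi(x),
\I^{1,\delta}[x,\psi]+\I^{2,\delta}[x,D\psi(x),u]\big)\le0
\end{equation}
whenever $\psi$ is $C^2$ near $\overline B(x,R_\delta)$ and $u-\psi$ attains its
maximum over this ball at $x$. \emph{Supersolutions} are lsc and are defined with
minima and the reverse inequality.
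\end{defi}

The next statement is the formulation with jets of \cite[Definition~4]{bi}. It
has an obvious counterpart for supersolutions.

\begin{prop}\label{prop:jets}
In \eqref{sub}, one may replace $D^2\psi(x)$ by any $X\le D^2\psi(x)$ such that
$(D\psi(x),X)\in J^+u(x)$.
\end{prop}

\begin{proof}
Take $x=0$ and $\psi(0)=u(0)$, and put
$P(h)=\frac12(X-D^2\psi(0))h\cdot h\le0$. Let $\sigma>0$. We have $u\le\psi$ on
the ball and $u\le\psi+P+\sigma|\cdot|^2$ near $0$. Hence
$\psi+\chi P+\sigma|\cdot|^2$ is a test-function if $\chi$ is a cut-off with
values in $[0,1]$, equal to $1$ near $0$ and with small support. Its Hessian at
$0$ is $X+2\sigma I$. Write \eqref{sub} for this function, drop $\chi P$ from the
nonlocal term by monotonicity, and let $\sigma\to0$.
\end{proof}

\section{The nonlocal Jensen--Ishii lemma}\label{sec:lem}

\subsection{Convolutions with a slope}

For $u$ usc and $v$ lsc on $\R^d$, and for $\alpha>0$, let
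\begin{align*}
R^\alpha[u](x,r)&=\sup_{|h|\le1}
 \Big\{u(x+h)-r\cdot h-\frac{|h|^2}{2\alpha}\Big\},\\
R_\alpha[v](y,r)&=\inf_{|h|\le1}
 \Big\{v(y+h)-r\cdot h+\frac{|h|^2}{2\alpha}\Big\}.
\end{align*}
For a function on $\R^d\times\R^d$, we define $R^\alpha$ by the first formula with
$h$ ranging over $Q=\overline B\times\overline B$. See Remark~\ref{rem:conv}
about these conventions.

Given $\phi\in C^2(\R^{2d})$, a point $\zb$ and a radius $\kappa\ge1$, let
$\Lambda>0$ be a bound for $|D^2\phi|$ on $B(\zb,\kappa+2)$, and set
\begin{equation}\label{abar}
\phi_\alpha=R^\alpha[\phi](\cdot,D\phi(\zb)),\qquad
\bar\alpha=\frac1{(\kappa+2)\Lambda}.
\end{equation}

\begin{prop}\label{prop:conv}
For $0<\alpha\le\bar\alpha$, the function $\phi_\alpha$ is $C^2$ in
$B(\zb,\kappa)$, and
\[
\phi_\alpha(\zb)=\phi(\zb),\qquad D\phi_\alpha(\zb)=D\phi(\zb),\qquad
|D^2\phi_\alpha(\zb)-D^2\phi(\zb)|\le2\alpha\Lambda^2 .
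\]
Moreover $\phi_\alpha\to\phi$ in $C^2(B(\zb,\kappa))$ as $\alpha\to0$.
\end{prop}

\begin{proof}
Translating and subtracting a linear function, we may take $\zb=0$ and
$D\phi(0)=0$. For $|z|<\kappa$, the map $h\mapsto\alpha D\phi(z+h)$ is a
contraction of the closed unit ball of $\R^{2d}$ into its interior. Its fixed
point $h(z)$ is a critical point of $\phi(z+h)-|h|^2/2\alpha$. This function of
$h$ is strictly concave on $Q$, so $h(z)$ is its maximum point. By the implicit
function theorem $z\mapsto h(z)$ is $C^1$, and differentiation gives
\[
D\phi_\alpha(z)=D\phi(z+h(z)),\qquad D^2\phi_\alpha(z)=H(I-\alpha H)^{-1},
\]
where $H=D^2\phi(z+h(z))$. All the claims follow, since $h(0)=0$,
$|h(z)|\le\alpha\Lambda(\kappa+1)$ and $\alpha|H|\le1/3$.
\end{proof}

\subsection{Superjets with maximal determinant}

Here is the substitute for the theorems of Alexandrov and Jensen. We denote by
$K$ the closed ball $\overline B_{1/2}$ of $\R^n$.

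\begin{lem}\label{lem:det}
Let $f$ be continuous on $K$, with $f+\frac C2|\cdot|^2$ convex for some $C$.
Assume that $f(0)=0$ and $f\le-\eps|\cdot|^2$, where $0<\eps<1/2$. Then there are
$z_k,a_k\in B_\eps$ and matrices $N_k$ converging to a positive definite matrix
$N$, such that:
\begin{itemize}
\item[(i)] $f(z)\le f(z_k)+a_k\cdot(z-z_k)$ on $K$, and
$(a_k,-N_k)\in J^+f(z_k)$;
\item[(ii)] if $(a_k,-N_k')\in J^+f(z_k)$ and $N_k'\to N'$ along a subsequence,
then $N'\le N$.
\end{itemize}
\end{lem}

\begin{proof}
Call $(z,\psi)$ a \emph{cap} if $\psi\in C^2(\R^n)$ is concave, $f-\psi$ attains
its maximum over $K$ at $z$, and $z,D\psi(z)\in B_\eps$. Comparing the second
differences of $f$ and $\psi$ at $z$ gives $0\le-D^2\psi(z)\le CI$. Since
$(0,-\eps|\cdot|^2)$ is a cap, the number
\[
m=\sup\{\det(-D^2\psi(z)):\ (z,\psi)\text{ is a cap}\}
\]
is finite and positive. Choose a maximizing sequence $(z_k,\psi_k)$, with
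$\psi_k(z_k)=f(z_k)$, such that $N_k=-D^2\psi_k(z_k)$ has a limit $N$. Then
$\det N=m$, so $N>0$. Put $a_k=D\psi_k(z_k)$. Property (i) holds because
$f\le\psi_k$ and $\psi_k$ lies below its tangent planes.

Suppose that (ii) fails. Pick $e$ with $(N'-N)e\cdot e>0$ and $Ne\cdot e=1$, and
let $s(\zeta)=N(\zeta-e)\cdot(\zeta-e)$. There are $c>0$ and $\rho\in(0,1)$ such
that $(N'-N)\zeta\cdot\zeta>2c$ on $\{s\le\rho\}$. We use the bump
\[
h=(2-s)_+^\ell,\qquad \ell>1+n/\rho .
\]
It is $C^2$ with compact support, and $h(0)=1$. On the shell
$S=\{\rho\le s\le1\}$,
\[
\tr(N^{-1}D^2h)=2\ell(2-s)^{\ell-2}\big(2(\ell-1)s-n(2-s)\big)>0 .
\]
Since $\det(N+tD^2h)=m\,\big(1+t\tr(N^{-1}D^2h)+O(t^2)\big)$, we can fix first a
small $t>0$, and then a large $k$ in the subsequence, so that
\begin{gather}
N_k+tD^2h>0\ \text{ in }\R^n,\qquad \det(N_k+tD^2h)>m\ \text{ on }S,
\label{shell}\\
t\max h<c,\qquad (N_k'-N_k)\zeta\cdot\zeta>2c\ \text{ on }\{s\le\rho\}.
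\label{core}
\end{gather}

Now insert the bump at a small scale $r>0$:
\[
\psi^r(z_k+r\zeta)=\psi_k(z_k+r\zeta)-tr^2h(\zeta).
\]
As $r\to0$, uniformly for $\zeta$ in the support of $h$,
\begin{equation}\label{scale}
D\psi^r(z_k+r\zeta)\to a_k,\qquad
-D^2\psi^r(z_k+r\zeta)\to N_k+tD^2h(\zeta).
\end{equation}
In particular $\psi^r$ is concave for small $r$. Let $z_k+r\zeta_r$ maximize
$f-\psi^r$ over $K$. Comparison with the value at $z_k$ yields
\begin{equation}\label{touch}
t\le r^{-2}(f-\psi_k)(z_k+r\zeta_r)+t\,h(\zeta_r).
\end{equation}
As $f\le\psi_k$, this forces $h(\zeta_r)\ge1$, that is, $s(\zeta_r)\le1$. Since
$(a_k,-N_k')\in J^+f(z_k)$, the right-hand side of \eqref{touch} is at most
\[
-\tfrac12(N_k'-N_k)\zeta_r\cdot\zeta_r+t\,h(\zeta_r)+o(1).
\]
By \eqref{core}, this is negative if $s(\zeta_r)\le\rho$ and $r$ is small. Hence
$\zeta_r\in S$ for small $r$. By \eqref{shell} and \eqref{scale},
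$(z_k+r\zeta_r,\psi^r)$ is then a cap whose determinant exceeds $m$, which is
absurd.
\end{proof}

\subsection{Statement and proof of the main result}

\begin{thm}[Nonlocal Jensen--Ishii lemma]\label{thm:main}
Let $u:\R^d\to[-\infty,\infty)$ be usc, $v:\R^d\to(-\infty,\infty]$ be lsc, and
$\phi\in C^2(\R^{2d})$. Assume that $u(x)-v(y)\le\phi(x,y)$ everywhere, with
equality at $\zb=(\xb,\yb)$, and let $(p,q)=D\phi(\zb)$. Let $\kappa\ge1$ and
$0<\alpha\le\bar\alpha$, with the notation \eqref{abar}. Then
\begin{gather}
u(x)-v(y)\le R^\alpha[u](x,p)-R_\alpha[v](y,-q)\le\phi_\alpha(x,y)
\quad\text{in }\R^{2d},\label{sandwich}\\
R^\alpha[u](\xb,p)=u(\xb),\qquad R_\alpha[v](\yb,-q)=v(\yb),\label{equal}\\
\phi_\alpha(\zb)=\phi(\zb),\qquad D\phi_\alpha(\zb)=D\phi(\zb).\label{equalphi}
\end{gather}
Moreover, there are points $(x_k,y_k)\to\zb$, matrices $X_k,Y_k$ and functions
$\phi_k$, converging to $\phi_\alpha$ uniformly in $\R^{2d}$ and in
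$C^2(B(\zb,\kappa))$, such that $(p_k,q_k):=D\phi_k(x_k,y_k)\to(p,q)$ and
\begin{gather}
u(x)-v(y)-\phi_k(x,y)\ \text{ has a global maximum at }(x_k,y_k),\label{c1}\\
u(x_k)\to u(\xb),\qquad v(y_k)\to v(\yb),\label{c2}\\
(p_k,X_k)\in J^+u(x_k),\qquad(-q_k,Y_k)\in J^-v(y_k),\label{c3}\\
-\frac1\alpha I\le\begin{pmatrix}X_k&0\\0&-Y_k\end{pmatrix}
\le D^2\phi_k(x_k,y_k).\label{c4}
\end{gather}
\end{thm}

\begin{proof}
After a translation and the subtraction of affine functions, we may assume that
$\zb=0$, $u(0)=v(0)=\phi(0)=0$ and $p=q=0$. Write $w(z)=u(x)-v(y)$. The first
inequality in \eqref{sandwich} comes from the choice $h=0$, and the second from
$w\le\phi$. Proposition~\ref{prop:conv} gives \eqref{equalphi}. Then
\eqref{equal} follows from \eqref{sandwich} at $0$, because
$R^\alpha[u](0,0)\ge0\ge R_\alpha[v](0,0)$.

\medskip
\noindent\emph{Step 1: a superjet without mixed block.}
Define
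\begin{equation}\label{W}
W(z)=\max_{|x'|,|y'|\le1/2}\Big\{w(z')-\frac{|z-z'|^2}{2\alpha}\Big\}.
\end{equation}
This is the sum of a function of $x$ and a function of $y$. It is finite, and
$W+|\cdot|^2/2\alpha$ is convex, being a supremum of affine functions. On
$K\subset\R^{2d}$ we have $w\le W\le\phi_\alpha$, so that $W(0)=0$.

Fix $\eps\in(0,1/2)$, put $\Phi=\phi_\alpha+\eps|\cdot|^2$, and apply
Lemma~\ref{lem:det} to $f=W-\Phi$. By (i),
\[
(b_k,M_k):=\big(D\Phi(z_k)+a_k,\ D^2\Phi(z_k)-N_k\big)\in J^+W(z_k).
\]
Let $M_k^0$ be the matrix $M_k$ with its two off-diagonal $d\times d$ blocks
replaced by $0$. The increment of $W$ along $(h,h')$ is the sum of its increments
along $(h,0)$ and $(0,h')$. Therefore $(b_k,M_k^0)\in J^+W(z_k)$ as well.

Thus (ii) applies to the bounded sequence $N_k'=D^2\Phi(z_k)-M_k^0$. Any cluster
point $N'$ satisfies $N'\le N$. But $\tr N_k'=\tr N_k$, so $\tr N'=\tr N$ and
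hence $N'=N>0$. We choose $k$ with $N_k'>0$. We have found $\hat z,a\in B_\eps$
and a block-diagonal matrix $M$ such that, with $b=D\Phi(\hat z)+a$,
\begin{gather}
(b,M)\in J^+W(\hat z),\qquad M\le D^2\Phi(\hat z),\label{jet}\\
W(z)-W(\hat z)\le\Phi(z)-\Phi(\hat z)+a\cdot(z-\hat z)\quad\text{on }K.
\label{plane}
\end{gather}

\noindent\emph{Step 2: back to $u$ and $v$.}
Let $z^\eps=(x^\eps,y^\eps)$ realize the maximum in \eqref{W} for $z=\hat z$, and
put $\tau=\hat z-z^\eps$. The paraboloid
$w(z^\eps)-|\cdot-z^\eps|^2/2\alpha$ touches $W$ from below at $\hat z$.
Comparing it with \eqref{jet}, we get
\[
\tau=-\alpha b,\qquad M\ge-\frac1\alpha I .
\]
As $\eps\to0$, both $\hat z$ and $b$ tend to $0$. Hence so do $\tau$, $z^\eps$
and $w(z^\eps)=W(\hat z)+|\tau|^2/2\alpha$. By semicontinuity, $u(x^\eps)\to0$
and $v(y^\eps)\to0$.

Definition \eqref{W} also gives
\[
w(z)-w(z^\eps)\le W(z+\tau)-W(\hat z)\quad\text{for }z\in K.
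\]
For small $\eps$, this has two consequences. First, $(b,M)\in J^+w(z^\eps)$ by
\eqref{jet}. Second, by \eqref{plane},
\[
w(z)\le g(z):=w(z^\eps)+\Phi(z+\tau)-\Phi(\hat z)+a\cdot(z-z^\eps)
\quad\text{on }B_{1/4}.
\]
Note that $g(z^\eps)=w(z^\eps)$, $Dg(z^\eps)=b$ and $D^2g(z^\eps)\ge M$, and that
$g\to\phi_\alpha$ in $C^2(B_{1/4})$ as $\eps\to0$.

Finally, fix $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ near
$0$, and set
\[
\phi^\eps=\chi g+(1-\chi)\phi_\alpha .
\]
Then $w\le\phi^\eps$ in $\R^{2d}$, and $\phi^\eps=g$ near $z^\eps$ for small
$\eps$. Also $\phi^\eps-\phi_\alpha=\chi(g-\phi_\alpha)\to0$ in $C^2(\R^{2d})$.
Let $X$ and $-Y$ be the diagonal blocks of $M$. Restricting the relation
$(b,M)\in J^+w(z^\eps)$ to each variable gives \eqref{c3}. So
\eqref{c1}--\eqref{c4} hold along any sequence of small $\eps$ tending to $0$.
\end{proof}

\begin{rem}\label{rem:conv}
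Theorem~\ref{thm:main} is Lemma~1 of \cite{bi}, with an explicit $\bar\alpha$.
The infinite values cover functions defined on closed subsets. We have made three
details of the printed statement precise.
\begin{itemize}
\item The slope in $R_\alpha$ has the opposite sign in \cite{bi}. With that sign,
\eqref{equal} fails for a nonzero linear function $v$.
\item The identities \eqref{equal} and \eqref{equalphi} require $\alpha$ to be
small, as in the proof given there. The inequalities \eqref{sandwich} hold for
every $\alpha>0$.
\item In $\R^{2d}$ we maximize over $Q$, so that \eqref{sandwich} holds on the
whole space. If the Euclidean unit ball is used instead, $\phi_\alpha$ is
unchanged in $B(\zb,\kappa)$, by the proof of Proposition~\ref{prop:conv}, and it
is still above $\phi$. So all the other conclusions remain true.
\end{itemize}
\end{rem}

\subsection{From the lemma to viscosity inequalities}

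We now recover \cite[Corollary~1]{bi}.

\begin{cor}\label{cor}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{model}, and let
$\phi\in C^2(\R^{2d})$. Assume that $u(x)-v(y)-\phi(x,y)$ has a global maximum at
$\zb=(\xb,\yb)$, and let $(p,q)=D\phi(\zb)$. If $\kappa\ge R_\delta+1$ and
$0<\alpha\le\bar\alpha$, there are matrices $X,Y$ such that
\begin{gather*}
F\big(\xb,u(\xb),p,X,
\I^{1,\delta}[\xb,\phi_\alpha(\cdot,\yb)]+\I^{2,\delta}[\xb,p,u]\big)\le0,\\
F\big(\yb,v(\yb),-q,Y,
\I^{1,\delta}[\yb,-\phi_\alpha(\xb,\cdot)]+\I^{2,\delta}[\yb,-q,v]\big)\ge0,\\
-\frac1\alpha I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\phi_\alpha(\zb)
\le D^2\phi(\zb)+2\alpha\Lambda^2I .
\end{gather*}
\end{cor}

\begin{proof}
Add a constant to $\phi$ so that Theorem~\ref{thm:main} applies. By \eqref{c1},
\eqref{c3} and \eqref{c4}, Proposition~\ref{prop:jets} can be used for $u$ with
the test-function $\phi_k(\cdot,y_k)$ and the matrix $X_k$. It can likewise be
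used for $v$ with $-\phi_k(x_k,\cdot)$ and $Y_k$. The matrices are bounded by
\eqref{c4}, so they converge along a subsequence. We pass to the limit using
\eqref{c2}, (N1), (N2), and the continuity and ellipticity of $F$.
\end{proof}

\section{Application to the comparison principle}\label{sec:comp}

In this section $\mathcal C$ is the class of bounded functions, and $\I$ is the
L\'evy--It\^o operator
\[
\I[x,u]=\int\big(u(x+j(x,\xi))-u(x)-Du(x)\cdot j(x,\xi)\un_B(\xi)\big)\,
\mu(d\xi),
\]
where $\int\min(1,|\xi|^2)\,\mu(d\xi)<\infty$ and $|j(x,\xi)|\le\bar c|\xi|$. For
$\delta\le1$, the term $\I^{1,\delta}$ is the integral over $|\xi|<\delta$, and
$R_\delta=\bar c\delta$. The term $\I^{2,\delta}[x,p,u]$ is the integral over
$|\xi|\ge\delta$, with $p$ in place of $Du(x)$.

\subsection{Assumptions and statement}

The structure conditions below concern matrices which satisfy
\begin{equation}\label{mat}
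\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le
\frac1\eps\begin{pmatrix}I&-I\\-I&I\end{pmatrix}+rI
\end{equation}
with $\eps>0$. They are required for all $l\in\R$, and only for small $r>0$ and
small $s\in\R^d$. We abbreviate $q=(x-y)/\eps$ and $\eta=|x-y|^2/\eps$.

\begin{itemize}
\item[(A1)] For all $x,y\in\R^d$,
\begin{gather*}
\int|j(x,\xi)-j(y,\xi)|^2\mu(d\xi)\le\bar c|x-y|^2,\\
\int_{\R^d\setminus B}|j(x,\xi)-j(y,\xi)|\,\mu(d\xi)\le\bar c|x-y| .
\end{gather*}
\item[(A2)] For some $\gamma>0$, the function $F(x,u,p,X,l)-\gamma u$ is
nondecreasing in $u$.
\item[(A3-1)] There are a modulus $\omega$ and, for each $R$, a modulus
$\omega_R$ such that \eqref{mat} and $|x|,|y|,|v|\le R$ imply
\[
F(y,v,q,Y,l)-F(x,v,q+s,X,l)\le\omega(r+|s|)+\omega_R(|x-y|+\eta).
\]
\item[(A3-2)] For each $R$, the function $F(x,v,p,X,l)$ is uniformly continuous
on $\{|v|,|p|,|X|\le R\}$, and there is a modulus $\omega_R$ such that
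\eqref{mat} and $|v|\le R$ imply
\[
F(y,v,q,Y,l)-F(x,v,q,X,l)\le\omega_R(r+|x-y|+\eta).
\]
\item[(A4)] $F$ is Lipschitz continuous in $l$, with a uniform constant $L$.
\end{itemize}

These are the hypotheses of \cite[Theorem~3]{bi}, where $r$ and $s$ are written as
functions of a small parameter. As in the proof given there, $\omega$ does not
depend on $R$. Allowing $r$ inside the modulus in (A3-2) only weakens the printed
condition.

Properties (N1) and (N2) hold under (A1). Indeed, if $x_k\to x$, every
subsequence of $j(x_k,\cdot)$ has a further subsequence converging to
$j(x,\cdot)$ $\mu$-almost everywhere. One then applies dominated convergence to
$\I^{1,\delta}$ and Fatou's lemma to $\I^{2,\delta}$.

\begin{thm}\label{thm:comp}
Assume (A1), (A2), (A4) and one of (A3-1), (A3-2). If $u$ is a bounded
subsolution and $v$ a bounded supersolution of \eqref{model}, then $u\le v$ in
$\R^d$.
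\end{thm}

\subsection{Proof of the comparison principle}

\begin{proof}
Suppose that $M=\sup(u-v)>0$. Let $\psi\ge0$ be smooth, zero on $B$, and equal
outside $B_2$ to a constant larger than $\|u\|_\infty+\|v\|_\infty$. For
$\eps,\beta\in(0,1)$, put $\psi_\beta=\psi(\beta\,\cdot)$ and
\[
\phi(x,y)=\frac{|x-y|^2}{2\eps}+\psi_\beta(x),\qquad
M_{\eps,\beta}=\sup_{x,y}\,\{u(x)-v(y)-\phi(x,y)\}.
\]
For small $\beta$ and every $\eps$, we have $M_{\eps,\beta}\ge M/2$. The supremum
is then attained at a point $(\xb,\yb)$ with $|\xb|\le2/\beta$ and
$u(\xb)-v(\yb)\ge M/2$.

Set $q=(\xb-\yb)/\eps$, $s=D\psi_\beta(\xb)=O(\beta)$ and
$\eta=|\xb-\yb|^2/\eps$. Then $\eta\le4(M_{2\eps,\beta}-M_{\eps,\beta})$. The
numbers $M_{\eps,\beta}$ are bounded and monotone in $\eps$. As $\beta\to0$ they
converge to the corresponding supremum without $\psi_\beta$, which is also
monotone in $\eps$. Therefore $\eta$ is bounded, and
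\begin{equation}\label{eta}
\lim_{\eps\to0}\eta=0\quad\text{for fixed }\beta,\qquad
\lim_{\eps\to0}\limsup_{\beta\to0}\eta=0 .
\end{equation}

Next we compare the nonlocal terms. With $j=j(\xb,\xi)$ and $j'=j(\yb,\xi)$, the
maximality of $(\xb,\yb)$ gives
\begin{multline*}
[u(\xb+j)-u(\xb)]-[v(\yb+j')-v(\yb)]\\
\le q\cdot(j-j')+\frac{|j-j'|^2}{2\eps}+\psi_\beta(\xb+j)-\psi_\beta(\xb).
\end{multline*}
Subtract $((q+s)\cdot j-q\cdot j')\un_B(\xi)$ and integrate over
$|\xi|\ge\delta$. By (A1),
\begin{equation}\label{int}
\I^{2,\delta}[\xb,q+s,u]-\I^{2,\delta}[\yb,q,v]\le2\bar c\,\eta+\theta(\beta),
\end{equation}
where the contribution of $\psi_\beta$ is bounded by
\[
\theta(\beta)=C\beta^2\int_B|\xi|^2\mu(d\xi)
+C\int_{\R^d\setminus B}\min(1,\beta|\xi|)\,\mu(d\xi),
\]
with $C$ depending only on $\psi$ and $\bar c$. This tends to $0$ with $\beta$.

Apply Corollary~\ref{cor} with $\kappa=\bar c+1$ and
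$\Lambda=2/\eps+\|D^2\psi\|_\infty$, so that $\bar\alpha$ is independent of
$\beta$ and $\delta$. The resulting matrices satisfy $|X|,|Y|\le1/\alpha$, and
they satisfy \eqref{mat} with $r=2\alpha\Lambda^2+\beta^2\|D^2\psi\|_\infty$.
Both terms $\I^{1,\delta}$ tend to $0$ with $\delta$, since $\phi_\alpha$ does not
depend on $\delta$. Let $l$ be the nonlocal argument in the inequality for $v$.
Subtracting the two viscosity inequalities, and using ellipticity, (A2), (A4) and
\eqref{int}, we obtain
\begin{multline}\label{final}
\frac{\gamma M}2\le F(\yb,v(\yb),q,Y,l)-F(\xb,v(\yb),q+s,X,l)\\
+L\big(2\bar c\,\eta+\theta(\beta)\big)+o_\delta(1).
\end{multline}

Under (A3-1), the difference of the values of $F$ is at most
$\omega(r+|s|)+\omega_R(|\xb-\yb|+\eta)$, with $R$ depending only on $\beta$ and
on the bounds for $u$ and $v$. We send $\delta$, $\alpha$, $\eps$, $\beta$ to $0$
in this order.

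Under (A3-2), fix $\eps$ and $\alpha$. Then $q$, $q+s$ and $X$ stay bounded, so
removing $s$ from \eqref{final} costs $o_\beta(1)$. The remaining difference is at
most $\omega_R(r+|\xb-\yb|+\eta)$, with $R=\|v\|_\infty$. We send $\delta$,
$\beta$, $\alpha$, $\eps$ to $0$ in this order.

In both cases \eqref{eta} and \eqref{final} give $\gamma M/2\le0$, a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} S.~N. Armstrong and C.~K. Smart, An easy proof of Jensen's theorem on
the uniqueness of infinity harmonic functions, \emph{Calc. Var. Partial
Differential Equations} 37 (2010), 381--384.

\bibitem{ach} D.~Azagra, A.~Cappello and P.~Haj{\l}asz, A geometric approach to
second-order differentiability of convex functions, arXiv:2303.06265.

\bibitem{bi} G.~Barles and C.~Imbert, Second-order elliptic integro-differential
equations: viscosity solutions' theory revisited, \emph{Ann. Inst. H. Poincar\'e
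Anal. Non Lin\'eaire} 25 (2008), 567--585; arXiv:math/0702263.

\bibitem{ci} M.~G. Crandall and H.~Ishii, The maximum principle for
semicontinuous functions, \emph{Differential Integral Equations} 3 (1990),
1001--1014.

\bibitem{cil} M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to viscosity
solutions of second order partial differential equations, \emph{Bull. Amer. Math.
Soc.} 27 (1992), 1--67.

\bibitem{di} A.~Davini and H.~Ishii, Nonlocal viscous Hamilton--Jacobi equations
with state-dependent measures on abstract spaces: Lipschitz regularity and
comparison principles, arXiv:2612.30110.

\bibitem{dfkn} S.~Della Corte, F.~Fuchs, R.~C. Kraaij and M.~Nendel, A comparison
principle based on couplings of partial integro-differential operators,
arXiv:2410.19566.

\bibitem{hl} F.~R. Harvey and H.~B. Lawson, Jr., Notes on the differentiation of
quasi-convex functions, arXiv:1309.1772; The AE theorem and addition theorems for
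quasi-convex functions, arXiv:1309.1770.

\bibitem{hopf} E.~Hopf, Elementare Bemerkungen \"uber die L\"osungen partieller
Differentialgleichungen zweiter Ordnung vom elliptischen Typus,
\emph{Sitzungsber. Preuss. Akad. Wiss.} 19 (1927), 147--152.

\bibitem{ishii} H.~Ishii, On uniqueness and existence of viscosity solutions of
fully nonlinear second-order elliptic PDE's, \emph{Comm. Pure Appl. Math.} 42
(1989), 15--45.

\bibitem{jk} E.~R. Jakobsen and K.~H. Karlsen, A ``maximum principle for
semicontinuous functions'' applicable to integro-partial differential equations,
\emph{NoDEA Nonlinear Differential Equations Appl.} 13 (2006), 137--165.

\bibitem{jensen} R.~Jensen, The maximum principle for viscosity solutions of fully
nonlinear second order partial differential equations, \emph{Arch. Rational Mech.
Anal.} 101 (1988), 1--27.

\bibitem{lp} J.~Lindenstrauss and D.~Preiss, A new proof of Fr\'echet
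differentiability of Lipschitz functions, \emph{J. Eur. Math. Soc.} 2 (2000),
199--216.

\bibitem{pr} K.~R. Payne and D.~F. Redaelli, \emph{A primer on semiconvex
functions in general potential theories}, arXiv:2303.14477.

\bibitem{preiss} D.~Preiss, Differentiability of Lipschitz functions on Banach
spaces, \emph{J. Funct. Anal.} 91 (1990), 312--345.

\end{thebibliography}

\end{document}
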